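\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,algorithm,algorithmic}

\renewcommand{\P}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\opt}{{\rm OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof}:}{$\hfill \Box$\\}

\begin{document}

\title{\Large Prophet Secretary with Submodular Buyers:\\ Beating $1-1/e$ with Offline Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online combinatorial auctions in the prophet secretary model. Buyers with independent valuations, drawn from known distributions, arrive in random order, and each must be given a bundle of the remaining items on arrival. The objective is the expected welfare. Ehsani et al.\ \cite{EHKS} obtained a competitive ratio of $1-1/e$ for XOS valuations, and Esfandiari and Hajiaghayi \cite{EH} recently showed that this is optimal for that class.

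We prove that it is not optimal for submodular valuations: there is an online algorithm with ratio $1-1/e+\varepsilon$ for an absolute constant $\varepsilon>0$. This appears to be new even for identically distributed buyers. The constant is minute, and the contribution is the separation between the two classes. Following Manshadi, Oveis Gharan and Saberi \cite{MOS}, the algorithm is guided by samples of the offline optimum.

We also show that the direct extension of their two-choice algorithm, with any fixed number of choices, can be stuck at $1-1/e$ on matroid rank valuations.
\end{abstract}

\section{Introduction}

A seller owns a set of indivisible items. Each of $n$ buyers has a valuation for bundles of items, drawn independently from a known distribution. The buyers arrive in a uniformly random order. On seeing a buyer and her valuation, the seller irrevocably gives her some of the remaining items. The expected welfare is compared with that of the best allocation in hindsight. This is the \emph{prophet secretary} model. When all the distributions are equal it is the known i.i.d.\ model, and when each buyer also wants only one item it is online stochastic matching.

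Ehsani, Hajiaghayi, Kesselheim and Singla \cite{EHKS} gave a $(1-1/e)$-competitive algorithm for XOS valuations, that is, maxima of additive functions. For unit-demand buyers this ratio can be improved \cite{Yan24,CHLT}. For XOS buyers it cannot, even if they are identically distributed and computation is unrestricted \cite{EH}. Submodular valuations lie between these two classes, and we know of no earlier guarantee for them above $1-1/e$. Our main result, Theorem \ref{thm:main}, shows that $1-1/e$ can be beaten for all monotone submodular valuations.

We start from the idea of Manshadi, Oveis Gharan and Saberi \cite{MOS}: learn from Monte Carlo samples what the offline optimum gives to an arrival of each type, and use this to offer the arrival more than one choice. In a matching problem a second choice helps because it is often free when the first is taken. With bundles this can fail completely, since an earlier buyer may remove an item together with all of its substitutes (Proposition \ref{prop:hard}).

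We get around this with a dichotomy on how well a buyer's valuation predicts her offline bundle. If it predicts the bundle well, a second moment identity shows that the offline optimum steers her away from what the other buyers are likely to want. We turn this into either a useful second choice or a bundle that interferes less with later buyers (Section \ref{sec:second}). If it predicts the bundle poorly, she has many nearly disjoint good bundles, and by submodularity a random part of each serves her almost as well as one whole bundle. Late buyers can then share items by lottery without blocking one another (Section \ref{sec:lottery}). A simpler algorithm deals with items that go to one particular buyer with noticeable probability (Section \ref{sec:one}).

\subsection{Related Work}

Feldman et al.\ \cite{FMMM} were the first to beat $1-1/e$ in online stochastic matching, assuming integral arrival rates. That assumption was removed in \cite{MOS}, with ratio $0.702$. For edge-weighted matching with i.i.d.\ arrivals, Yan \cite{Yan24} passed $1-1/e$ by holding back some early requests and allowing second choices late; we use the same division of time. Huang, Shu and Yan \cite{HSY} proved an upper bound of $0.703$ for that problem, which applies to ours as well. With non-identical distributions, $1-1/e$ was beaten for a single item by Azar, Chiplunkar and Kaplan \cite{ACK}, for matchings by Chen et al.\ \cite{CHLT}, and for matroids in \cite{EH}.

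The closest offline result is due to Feige and Vondr\'ak \cite{FV}. They beat $1-1/e$ for submodular welfare with demand queries, and the idea of drawing several tentative bundles for one buyer and combining them by submodularity appears in their work. Their algorithm sees all the valuations at once. Our Algorithm \ref{alg:one} perturbs the random-order contention resolution scheme of Lee and Singla \cite{LS}. Solving an offline problem that contains the earlier arrivals, as Algorithm \ref{alg:second} does, is familiar from Kesselheim et al.\ \cite{KRTV}. The recurrence in Lemma \ref{lem:lottery} is the one used to analyze continuous greedy \cite{CCPV}.

\section{Problem Definition}

Let $M$ be a finite ordered set of items. The valuations $v_1,\dots,v_n:2^M\to\mathbb{R}_{\ge0}$ are independent, with known distributions of finite support. Each is monotone and submodular, with $v_j(\emptyset)=0$. We write $v(R\mid R')=v(R\cup R')-v(R')$, and $a(R)=\sum_{i\in R}a(i)$ for a vector $a$. We place no restriction on running time and do not consider incentives.

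We may assume that buyer $j$ arrives at a time $t_j$, where the $t_j$ are independent and uniform in $[0,1]$. Indeed, the algorithm can draw $n$ such numbers and attach them, in increasing order, to the arrivals. The following two facts are standard.

\begin{proposition}\label{prop:support}
Let $f$ be monotone and submodular with $f(\emptyset)=0$, and let $S\subseteq M$. Put $a(i)=f(\{i\}\mid\{i'\in S:i'<i\})$ for $i\in S$, and $a(i)=0$ otherwise. Then $a(M)=f(S)$, and $f(R)\ge a(R)$ for every $R$. In particular, if a random set $R$ contains each item of $S$ with probability at least $p$, then $\E{f(R)}\ge pf(S)$.
\end{proposition}
\begin{proof}
The sum $a(M)$ telescopes. Write $f(R\cap S)$ as a sum of marginal values in the same order. By submodularity the term of $i$ is at least $a(i)$.
\end{proof}

\begin{proposition}\label{prop:product}
If $p_k\in[0,1]$ for all $k$, then $\prod_k(1-p_k)\ge e^{-\sum_kp_k}-\frac12\sum_kp_k^2$.
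\end{proposition}
\begin{proof}
Replacing one factor $e^{-p_k}$ by $1-p_k$ lowers the product by at most $p_k^2/2$.
\end{proof}

\paragraph{Offline statistics.}
Fix a rule that maps each profile of valuations to a partition $(S_1,\dots,S_n)$ of $M$ of maximum welfare $\opt$. Let $a_j$ be the vector of Proposition \ref{prop:support} for $v_j$ and $S_j$. Define
\[
b(i)=\sum_j\E{a_j(i)},\qquad x_j(i)=\P{i\in S_j\mid v_j},\qquad y_j(i)=\P{i\in S_j}.
\]
Then $\sum_jy_j(i)=1$ and $b(M)=\E{\opt}$. We scale the valuations so that $\E{\opt}=1$. Put
\[
P_i=\sum_jy_j(i)^2,\qquad Q_i=\sum_j\E{x_j(i)^2},\qquad P=\sum_ib(i)P_i,\qquad Q=\sum_ib(i)Q_i .
\]
Note that $P_i\le Q_i\le1$. Roughly, $P$ measures how well a buyer's identity predicts her offline bundle, and $Q$ how well her identity and valuation together predict it.

To draw a \emph{sample} for buyer $j$, keep $v_j$, redraw all the other valuations, apply the offline rule, and record the bundle of $j$ together with its vector $a_j$. For a set $J$ of other buyers, a \emph{$J$-informed sample} keeps the valuations in $J$ as well. Every draw uses fresh randomness. A buyer who \emph{requests} a set receives those of its items that are still free.

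\paragraph{Markets.}
We sometimes discard items and run an algorithm on the remaining set, which we call a \emph{market}. The bundles $S_j$, the vectors $a_j$, and all sums over items are then restricted to the market. The statistics of an individual item do not change, the bundles still partition the market, and $v_j(R)\ge a_j(R)$ still holds. We use nothing else about the offline rule. We write $B\le1$ for the total of $b$ over the market. A market is \emph{$\theta$-small} if $y_j(i)\le\theta$ for all its items $i$ and all $j$.

Suppose that, in a $\theta$-small market, every buyer who arrives by time $s$ requests one sample. Condition on $t_j=t\le s$. Each other buyer $k$ has requested item $i$ before time $t$ with probability $ty_k(i)$, independently. By Proposition \ref{prop:product}, no one has requested $i$ with probability at least $e^{-t}-\theta$. This event is independent of the valuation and sample of $j$. Bounding her value from below by the vector of her sample, and summing over $j$, we see that the buyers who arrive by time $s$ contribute at least
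\begin{equation}\label{eq:base}
(1-e^{-s})B-\theta
\end{equation}
to the expected welfare.

\section{A One-Sample Algorithm}\label{sec:one}

One sample per buyer is enough when $P$ is not small. The scheme of \cite{LS} requests a sampled item with probability $e^{-ty_j(i)}$. We move some of this probability from early times to late times. Let
\[
\kappa=\tfrac1{20},\qquad h(t)=e^t(3-2t)-3,\qquad g(y,t)=e^{-ty}\bigl(1+\kappa y^2h(t)-\kappa yh'(t)\bigr).
\]

\begin{algorithm}[h]
\caption{The One-Sample Algorithm}\label{alg:one}
\begin{algorithmic}[1]
\item[{\bf Offline Phase:}]
\STATE Compute the numbers $y_j(i)$.
\item[{\bf Online Phase:}]
\STATE Buyer $j$ draws a sample and requests each item $i$ in it with probability $g(y_j(i),t_j)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:one}
The expected welfare of Algorithm \ref{alg:one} on $M$ is at least $1-1/e+P/400$.
\end{lemma}
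\begin{proof}
We have $h(0)=0$ and $h'(t)=e^t(1-2t)$. On $[0,1]$, $|h|\le0.3$ and $-e\le h'\le1$. Hence $g\ge0$ for $y,t\in[0,1]$. For $g\le1$ it suffices that $\kappa(yh-h')\le t$. If $t\le1/2$, this follows from $h'\ge0$ and $0\le h\le t$. If $t>1/2$, the left side is at most $3.1\kappa<1/2$. So $g$ is a probability.

Fix an item $i$ and write $y_k=y_k(i)$. Buyer $k$ does not request $i$ before time $t$ with probability
\[
1-y_k\int_0^tg(y_k,s)\,ds=e^{-ty_k}\bigl(1+\kappa y_k^2h(t)\bigr).
\]
Therefore, given the valuation of $j$ and a sample containing $i$, she receives $i$ with probability
\[
\int_0^1e^{-t}\bigl(1+\kappa y_j^2h-\kappa y_jh'\bigr)\prod_{k\ne j}\bigl(1+\kappa y_k^2h\bigr)\,dt .
\]
The terms $\kappa y_k^2h(t)$ all have the same sign, so the product is at least $1+\kappa(P_i-y_j^2)h$. Multiplying out, the cross term has absolute value at most $3.1\kappa\cdot0.3\kappa P_i\le\kappa^2P_i$. The integrand is thus at least $e^{-t}(1+\kappa P_ih-\kappa y_jh'-\kappa^2P_i)$. Finally,
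\[
\int_0^1e^{-t}h'\,dt=0,\qquad\int_0^1e^{-t}h\,dt=\frac3e-1>0.1 ,
\]
so the probability is at least $1-1/e+P_i/400$. Multiply by the sampled value of $a_j(i)$, take expectations, and sum over $i$ and $j$.
\end{proof}

\section{Algorithms with Several Samples}

\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon>0$ such that, for any independent monotone submodular valuations arriving in random order, there is an online algorithm with expected welfare at least $(1-1/e+\varepsilon)\E{\opt}$.
\end{theorem}

The algorithm computes the offline statistics and uses them to select one of five procedures. We have seen the first. Two more apply when $Q$ is large, and two when $Q$ is small. We analyze them in turn and prove the theorem in Section \ref{sec:proof}.

\subsection{Predictable Bundles}\label{sec:second}

Fix $q\in(0,1]$, and throughout this subsection put
\[
\gamma=q/2,\qquad\tau=q^2/400,\qquad\theta=\tau^2 .
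\]
We assume that the market is $\theta$-small and has $Q\ge q$.

Consider the following experiment for buyer $j$. Draw all the valuations, and let $S_j$ be her offline bundle. Put each other buyer in a set $J$ independently with probability $\gamma$. Draw one sample for each buyer in $J$, and let $U_j$ be their union. Draw also a sample $S'_j$ for $j$. Her \emph{hybrid bundle} is
\[
Y_j=(S_j\cap U_j)\cup(S'_j\setminus U_j).
\]
We will need two more statistics:
\[
\Delta=\sum_j\E{b(S'_j)-b(Y_j)},\qquad
X=\sum_j\E{v_j\bigl(S_j\setminus U_j\;\big|\;S'_j\setminus U_j\bigr)} .
\]
Here $\Delta$ is the saving, at prices $b$, from using hybrid bundles. The number $X$ is the value of $S_j$ as a second choice once $U_j$ is gone. The next lemma says that there is always a saving, and that it costs at most $X$ in value.

\begin{lemma}\label{lem:hybrid}
We have $\Delta\ge q^2/4=100\tau$ and $\sum_j\E{v_j(Y_j)}\ge B-X$.
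\end{lemma}
\begin{proof}
Fix an item $i$. It lies in exactly one offline bundle, and $\P{i\in S_j\mid v_j}=x_j(i)$. Hence
\begin{equation}\label{eq:moment}
\sum_j\sum_{k\ne j}\E{\mathbf 1_{i\in S_j}\,x_k(i)}
=\sum_k\E{x_k(i)}-\sum_j\E{\mathbf 1_{i\in S_j}\,x_j(i)}=1-Q_i .
\end{equation}
Given all the valuations, $i\in U_j$ with probability at most $\gamma\sum_{k\ne j}x_k(i)$. So \eqref{eq:moment} gives
\[
\sum_j\P{i\in S_j\cap U_j}\le\gamma(1-Q_i).
\]
In contrast, $S'_j$ is independent of $U_j$, and therefore
\[
\sum_j\P{i\in S'_j\cap U_j}=\sum_jy_j(i)\Bigl(1-\prod_{k\ne j}(1-\gamma y_k(i))\Bigr)
\ge1-e^{-\gamma(1-\theta)}\ge\gamma-\gamma\theta-\frac{\gamma^2}2 .
\]
Since $b(S'_j)-b(Y_j)=b(S'_j\cap U_j)-b(S_j\cap U_j)$, we obtain $\Delta\ge\gamma(Q-\theta-\gamma/2)\ge q^2/4$.

For the second claim, omit the subscript $j$. By submodularity and monotonicity,
\begin{align*}
v(Y)&\ge v(S'\setminus U)+v\bigl(S\cap U\;\big|\;(S\cup S')\setminus U\bigr)\\
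&\ge v(S'\setminus U)+v(S)-v\bigl((S\cup S')\setminus U\bigr)
=v(S)-v(S\setminus U\mid S'\setminus U).
\end{align*}
Take expectations and use $\sum_j\E{v_j(S_j)}\ge B$.
\end{proof}

If $X$ is large, we give the last buyers a second choice. If it is small, we give the first buyers hybrid bundles.

\begin{algorithm}[h]
\caption{The Informed Second Choice Algorithm}\label{alg:second}
\begin{algorithmic}[1]
\STATE A buyer who arrives by time $1-\tau$ requests one sample.
\STATE Let $J$ be the set of buyers who arrive by time $\gamma$. A buyer who arrives after time $1-\tau$ requests the union of a sample and a $J$-informed sample.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:second}
The expected welfare of Algorithm \ref{alg:second} is at least $(1-1/e)B+\tau X/4-5\tau^2$.
\end{lemma}
\begin{proof}
Call a buyer late if she arrives after time $1-\tau$. Condition on buyer $j$ arriving at a given late time. Let $(S',a')$ be her ordinary sample, $S$ her informed sample, and $U$ the union of the requests of $J$. Then $(v_j,S,S',U)$ has the same law as $(v_j,S_j,S'_j,U_j)$ in the experiment above. She receives a set $G\subseteq(S\cup S')\setminus U$, and by submodularity
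\begin{equation}\label{eq:split}
v_j(G)\ge a'(G)+v_j(G\setminus S'\mid S'\setminus U).
\end{equation}

The requests of the other buyers are independent of $(S',a')$. An item escapes the buyers who are not late with probability at least $1/e-\theta$. The other late buyers request it with probability at most $\sum_k2\tau y_k(i)=2\tau$. So the first term of \eqref{eq:split}, in expectation and summed over $j$, is at least $(1/e-\theta-2\tau)B$.

For the second term, condition also on $J$ and on the valuations and samples of $J\cup\{j\}$. The remaining buyers are independent and arrive uniformly in $(\gamma,1]$. Such a buyer $k$ requests $i$ by time $1-\tau$ with probability at most $y_k(i)$. She is late and requests $i$ with probability at most
\[
\frac{\tau}{1-\gamma}\Bigl(y_k(i)+\P{i\in S_k\mid(v_l)_{l\in J}}\Bigr).
\]
These last bounds sum to at most $4\tau$, because the offline bundles are disjoint. Thus each item outside $U$ is free with conditional probability at least $1/e-\theta-4\tau\ge1/4$. Apply Proposition \ref{prop:support} to $v_j(\,\cdot\mid S'\setminus U)$. The second term of \eqref{eq:split}, in expectation and summed over $j$, is at least $X/4$.

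Together with \eqref{eq:base}, the welfare is at least
\[
(1-e^{\tau-1})B-\theta+\tau\bigl((1/e-\theta-2\tau)B+X/4\bigr).
\]
Now use $e^{\tau-1}\le(1+\tau)/e+\tau^2$ and $\theta=\tau^2$.
\end{proof}

\begin{algorithm}[h]
\caption{The Hybrid Algorithm}\label{alg:hybrid}
\begin{algorithmic}[1]
\STATE If $t_j\le\tau$, buyer $j$ simulates the experiment for $Y_j$, keeping $v_j$ and drawing everything else afresh, and requests $Y_j$.
\STATE If $t_j>\tau$, she requests one sample.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:early}
The expected welfare of Algorithm \ref{alg:hybrid} is at least $(1-1/e)B+\tau(\Delta/2-X)-4\tau^2$.
\end{lemma}
\begin{proof}
Different buyers make independent requests. Let $u_k(i)=\P{i\in Y_k}\le2y_k(i)$ and $u(i)=\sum_ku_k(i)$. Then $\sum_ib(i)(1-u(i))=\Delta$.

A buyer who arrives by time $\tau$ finds each item free with probability at least $1-2\tau$. By Proposition \ref{prop:support} and Lemma \ref{lem:hybrid}, these buyers contribute at least $\tau(1-2\tau)(B-X)\ge\tau B-\tau X-2\tau^2$.

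For $t>\tau$, buyer $k$ requests $i$ before time $t$ with probability $\tau u_k(i)+(t-\tau)y_k(i)\le2y_k(i)$. By Proposition \ref{prop:product}, a buyer who arrives at time $t$ finds $i$ free with probability at least
\[
e^{-\tau u(i)-(t-\tau)}-2\theta\ge e^{-t}\bigl(1+\tau(1-u(i))\bigr)-2\theta .
\]
These buyers therefore contribute at least $(e^{-\tau}-e^{-1})(B+\tau\Delta)-2\theta$. Add the two bounds, using $e^{-\tau}\ge1-\tau$ and $e^{-\tau}-e^{-1}\ge1/2$.
\end{proof}

\begin{proposition}\label{prop:large}
In a $\theta$-small market with $Q\ge q$, one of Algorithms \ref{alg:second} and \ref{alg:hybrid} has expected welfare at least $(1-1/e)B+\theta$.
\end{proposition}
\begin{proof}
If $X\ge25\tau$, apply Lemma \ref{lem:second}. Otherwise $\Delta/2-X\ge25\tau$ by Lemma \ref{lem:hybrid}, and we apply Lemma \ref{lem:early}.
\end{proof}

\subsection{Unpredictable Bundles}\label{sec:lottery}

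In this subsection we use the constants
\[
\alpha=10^{-9},\qquad\xi=\alpha^5,\qquad\theta_0=\alpha^3 .
\]
Let $N_j=\{i:x_j(i)>\xi\}$ be the set of items that are \emph{predictable} for buyer $j$. It is determined by $v_j$. We assume that the market is $\theta_0$-small, that $B\ge1/2$, and that
\begin{equation}\label{eq:rare}
\sum_j\P{i\in N_j}\le\theta_0\quad\text{for every item }i .
\end{equation}
Predictable items are thus rarely in demand, but they may still carry much of the value. Put
\[
\bar a_j(i)=\E{a_j(i)\mid v_j},\qquad W=\sum_j\E{\bar a_j(N_j)} .
\]
The unpredictable items carry the remaining value $B-W$.

Both algorithms of this subsection give items away by \emph{lottery}. An item in the lottery has a random integer label $\rho$, drawn in advance and independently of everything else. Buyers may \emph{enter} for it, and it goes to the $\rho$-th entrant if it is still free. Which items a buyer enters for never depends on the labels. So, however strongly the entries for different items are correlated, a buyer wins those items independently once the entries are fixed. The following lemma measures what she gains.

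\begin{lemma}\label{lem:lottery}
Fix a buyer and her valuation, and omit the subscript $j$. Let $L$ be a fixed set of items, and let $S^0,\dots,S^r$ be independent samples, with $r\xi\le1$. Let $C\subseteq N\cup S^0$ be a random set, and let a random set of items be marked as winners. Suppose that
\begin{enumerate}
\item[(i)] $S^0$, $C$ and the marks are jointly independent of samples $1,\dots,r$, and
\item[(ii)] given $S^0$ and $C$, the items of $L\setminus(N\cup S^0)$ are winners independently with probability $\pi$.
\end{enumerate}
Let $G$ consist of $C$ and the winners in $L\cap(S^1\cup\dots\cup S^r)\setminus N$. Then, with $z=1-(1-\pi)^r$,
\[
\E{v(G)}\ge(1-z)\E{v(C)}+z\Bigl((1-r\xi)\,\bar a(L\setminus N)+\E{\bar a(C\cap N)}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $a^s$ be the vector of sample $s$. For $1\le s\le r$ define the disjoint sets
\[
E^s=(S^s\cap L)\setminus(N\cup S^0\cup\dots\cup S^{s-1}).
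\]
Let $G^0=C$, and let $G^s$ consist of $G^{s-1}$ and the winners in $E^s$. Condition on the samples and on $G^{s-1}$. Each item of $E^s$ is still a winner with probability $\pi$, so Proposition \ref{prop:support}, applied to $v(\,\cdot\mid G^{s-1})$, gives
\[
\E{v(G^s)}\ge(1-\pi)\E{v(G^{s-1})}+\pi\E{v(G^{s-1}\cup E^s)} .
\]
Also $v(G^{s-1}\cup E^s)\ge a^s(E^s)+a^s(C\cap N)$. An item outside $N$ lies in one of $S^0,\dots,S^{s-1}$ with probability at most $r\xi$, independently of sample $s$. Hence $\E{a^s(E^s)}\ge(1-r\xi)\bar a(L\setminus N)$. By (i), $\E{a^s(C\cap N)}=\E{\bar a(C\cap N)}$. Iterating the recurrence and using $G\supseteq G^r$ proves the lemma.
\end{proof}

When $W$ is small, a lottery among the last buyers removes almost all the losses that they inflict on one another.

\begin{algorithm}[h]
\caption{The Lottery Algorithm ($\sigma=10^{-5}$, $r=30$)}\label{alg:lottery}
\begin{algorithmic}[1]
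\item[{\bf Offline Phase:}]
\STATE Give every item a label chosen uniformly from $\{1,2\}$.
\item[{\bf Online Phase:}]
\STATE If $t_j\le1-\sigma$, buyer $j$ requests one sample.
\STATE If $t_j>1-\sigma$, she draws samples $S^1,\dots,S^r$ and enters for the items of $(S^1\cup\dots\cup S^r)\setminus N_j$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:smallW}
If $W\le10^{-7}$, the expected welfare of Algorithm \ref{alg:lottery} is at least $(1-1/e)B+10^{-12}$.
\end{lemma}
\begin{proof}
Condition on buyer $j$ arriving at a given time after $1-\sigma$. Let $L$ be the set of items that no one requests and for which at most one other buyer enters. This set is independent of $v_j$ and of her samples. Buyer $k$ enters for $i$ with probability at most $\sigma ry_k(i)$, so
\[
\P{i\in L}\ge e^{\sigma-1}-\theta_0-(r\sigma)^2/2 .
\]
Condition on $v_j$ and on the times, valuations and samples of the others. Mark an item as a winner if its label is one more than its number of entrants before $j$. The items of $L$ are winners independently with probability $1/2$, and $j$ receives every winner in $L$ for which she enters. Apply Lemma \ref{lem:lottery} with $C=\emptyset$ and an unused sample $S^0$. The buyers who arrive after time $1-\sigma$ contribute at least
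\begin{multline*}
\sigma(1-2^{-r})(1-r\xi)\bigl(e^{\sigma-1}-\theta_0-(r\sigma)^2/2\bigr)(B-W)\\
\ge\sigma e^{\sigma-1}B-\sigma\bigl(2^{-r}+r\xi+\theta_0+(r\sigma)^2/2+W\bigr).
\end{multline*}
Each of the five terms in the last bracket is at most $\sigma/100$, and $\theta_0\le\sigma^2/100$. Add \eqref{eq:base} and use $(1-\sigma)e^\sigma\le1-\sigma^2/2$. The welfare is at least
\[
\bigl(1-(1-\sigma)e^{\sigma-1}\bigr)B-0.06\sigma^2\ge(1-1/e)B+\frac{\sigma^2B}{2e}-0.06\sigma^2 .
\]
Since $B\ge1/2$, the gain is at least $0.03\sigma^2>10^{-12}$.
\end{proof}

When $W$ is not small, we hold a few random items in reserve for the buyers to whom they are predictable. Those buyers then almost always find them free. At the very end, a lottery disposes of the reserve and recovers what the other buyers lost.

\begin{algorithm}[h]
\caption{The Reserve Algorithm ($\eta=\alpha^2$, $r=\alpha^{-4}$, $\ell=\alpha^{-3}+\alpha^{-2}$)}\label{alg:reserve}
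\begin{algorithmic}[1]
\item[{\bf Offline Phase:}]
\STATE Put each item in the reserve $Z$ independently with probability $\eta$. Give each item of $Z$ a label chosen uniformly from $\{1,\dots,\ell\}$.
\item[{\bf Online Phase:}]
\STATE Buyer $j$ draws a sample $S^0_j$ and requests $N_j\cup(S^0_j\setminus Z)$.
\STATE If $t_j>1-\alpha$, she also draws samples $S^1,\dots,S^r$ and enters for the items of $(S^1\cup\dots\cup S^r)\setminus N_j$. Entries for items outside $Z$ have no effect.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:largeW}
If $W\ge10^{-7}$, the expected welfare of Algorithm \ref{alg:reserve} is at least $(1-1/e)B+2\cdot10^{-26}$.
\end{lemma}
\begin{proof}
Condition on $t_j=t$. Let $A$ be the set of items that lie in no $N_k\cup S^0_k$ with $t_k<t$. Let $F$ be the set of items that lie in no $N_k$ with $k\ne j$. Both sets are independent of $Z$, the labels, $v_j$, and the samples of $j$. By \eqref{eq:rare} and Proposition \ref{prop:product},
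\[
\P{i\in F}\ge1-\theta_0,\qquad\P{i\in A\setminus Z}\ge\beta(t):=(1-\eta)(e^{-t}-2\theta_0).
\]
The items of $A\setminus Z$ are free when $j$ arrives.

Suppose first that $t\le1-\alpha$. Then the items of $F\cap Z$ are free too. So $j$ receives the disjoint sets $S^0_j\cap A\setminus Z$ and $S^0_j\cap N_j\cap F\cap Z$. Summed over $j$, the expected value at time $t$ is at least
\begin{equation}\label{eq:before}
\beta(t)B+\eta(1-\theta_0)W .
\end{equation}

Now suppose that $t>1-\alpha$. Then $j$ receives $C=(N_j\cup S^0_j)\cap A\setminus Z$, and
\[
\sum_j\E{v_j(C)}\ge\beta(t)B,\qquad\sum_j\E{\bar a_j(C\cap N_j)}\ge\beta(t)W .
\]
Let $L$ be the set of items in $F$ for which fewer than $\ell$ other buyers enter. The number of other entrants for an item is a sum of independent indicators, with mean at most $\alpha r=\alpha^{-3}$. By Chebyshev's inequality it reaches $\ell$ with probability at most $\alpha$. So $\P{i\in L}\ge1-2\alpha$.

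Condition on $v_j$ and on the times, valuations and samples of the others. Mark an item as a winner if it is in $Z$ and its label is one more than its number of entrants before $j$. The items of $L$ are winners independently with probability $\pi=\eta/\ell$, and $j$ receives every winner in $L$ for which she enters. The set $C$ depends only on $S^0_j$ and on which items of $N_j\cup S^0_j$ are reserved. So Lemma \ref{lem:lottery} applies. Here $r\xi=\alpha$ and $r\pi=\alpha/(1+\alpha)$, so $z\ge r\pi-(r\pi)^2/2\ge\alpha-2\alpha^2$. Also $\beta(t)\le1/e+\alpha$. Summed over $j$, the expected value at time $t$ is at least
\begin{align}
&(1-z)\beta(t)B+z\bigl((1-3\alpha)(B-W)+\beta(t)W\bigr)\nonumber\\
&\qquad=\beta(t)B+z\bigl(1-3\alpha-\beta(t)\bigr)(B-W)\nonumber\\
&\qquad\ge\beta(t)B+\alpha(1-1/e)(B-W)-6\alpha^2 .\label{eq:after}
\end{align}

Integrate \eqref{eq:before} over $[0,1-\alpha]$ and \eqref{eq:after} over $[1-\alpha,1]$. The welfare is at least
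\[
(1-\eta)(1-1/e)B+\eta W+\eta(1-1/e)(B-W)-10\alpha^3=(1-1/e)B+\alpha^2(W/e-10\alpha).
\]
Finally, $W/e-10\alpha\ge2\cdot10^{-8}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Compute $P$ and $Q$ on the full set $M$, and let $q_0=10^{-143}$.

Suppose first that $Q\le q_0$. Discard the items with $Q_i>\theta_0\xi^2=10^{-117}$. By Markov's inequality their total weight under $b$ is at most $10^{-26}$. Every remaining item satisfies
\[
y_j(i)\le\sqrt{Q_i}\le\theta_0,\qquad\sum_j\P{i\in N_j}\le Q_i/\xi^2\le\theta_0 .
\]
So the assumptions of Section \ref{sec:lottery} hold. By Lemma \ref{lem:smallW} or Lemma \ref{lem:largeW}, according to the value of $W$, we obtain welfare at least
\[
(1-1/e)(1-10^{-26})+2\cdot10^{-26}\ge1-1/e+10^{-26}.
\]

Now suppose that $Q>q_0$. Take $q=q_0/2$, and let $\theta=(q^2/400)^2$ as in Section \ref{sec:second}. If $P\ge\theta^3$, Lemma \ref{lem:one} gives welfare at least $1-1/e+\theta^3/400$. Otherwise discard the items with $P_i>\theta^2$. Their total weight is less than $\theta$. The remaining market is $\theta$-small. Since $Q_i\le1$, its value of $Q$ is at least $q_0-\theta\ge q$. Proposition \ref{prop:large} gives welfare at least
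\[
(1-1/e)(1-\theta)+\theta=1-1/e+\theta/e .
\]

The choice among these cases depends only on the distributions, so it is made before any buyer arrives. The theorem follows with $\varepsilon=\theta^3/400>10^{-1740}$.\hfill$\Box$

\section{An Upper Bound for Multiple-Choice Algorithms}

We now show that the direct extension of the algorithm of \cite{MOS} does not suffice. Call an algorithm an \emph{$r$-choice algorithm} if each buyer draws at most $r$ samples, possibly informed by earlier buyers, selects some of them, and requests their union. The selection may depend on the entire history. Algorithm \ref{alg:second} is a $2$-choice algorithm.

\begin{proposition}\label{prop:hard}
For every $r$ and every $\delta>0$, there is an instance with i.i.d.\ matroid rank valuations, and an optimal offline rule for it, on which no $r$-choice algorithm has ratio above $1-1/e+\delta$.
\end{proposition}
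\begin{proof}
Let $M=\mathbb{Z}_n^d$. Buyer $j$ has a uniformly random direction $u_j\in\{1,\dots,d\}$. Her value for a set is the fraction of the lines in direction $u_j$ that meet it. Up to scaling, this is the rank function of a partition matroid. When the directions are distinct, the offline rule gives her
\[
S_j=\{w\in M:\ w_{u_1}+\dots+w_{u_n}\equiv j\pmod n\}.
\]
This set meets each of her lines exactly once. Every buyer then has value $1$, which is optimal. On other profiles the rule is any optimal one.

Fix $n$ and let $d\to\infty$. At most $n+rn^2$ directions are drawn, counting those redrawn for samples. With probability $1-o(1)$ they are all distinct, and we assume this. When $j$ arrives, no earlier request depends on coordinate $u_j$. So the free items form a union of lines in direction $u_j$. If they are a fraction $\mu$ of $M$, then $j$ obtains value at most $\mu$. If she selects any sample, it removes a point from each of these lines, and the free fraction drops to at most $(1-1/n)\mu$. The welfare is therefore at most
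\[
\sum_{s=0}^{n-1}(1-1/n)^s=n\bigl(1-(1-1/n)^n\bigr),
\]
whereas $\opt=n$. Take $n$ large, and then $d$ large.
\end{proof}

\section{Discussion}

The proof never uses the optimality of the offline rule. Any offline algorithm can supply the samples, and the online algorithm then earns a $1-1/e+\varepsilon$ fraction of that algorithm's expected welfare. We have assumed exact access to the statistics, and have not studied how many samples are needed to estimate them.

Our value of $\varepsilon$ results from passing through several cases, each at a polynomial loss, and we have not optimized it. The best ratio for submodular buyers is strictly above $1-1/e$ and, by \cite{HSY}, at most $0.703$. Determining it remains open, as does the question whether a truthful mechanism can beat $1-1/e$.

\end{document}
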